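# Zeta functions of orders and a mass formula for cyclic codes over Galois rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count the cyclic codes of length $p^n$ over a Galois ring of characteristic $p^k$, according to their size, whenever $k\ge 2n-1$ or $k\le 4$. In particular, we settle the enumeration of cyclic codes over every Galois ring for all lengths not divisible by $p^4$. We view the count as an orbital integral, prove that its germ expansion is exact in an explicit range, and evaluate the germs with Hall–Littlewood vertex operators. The Jacquet–Rallis fundamental lemma then gives the number of Hermitian self-dual codes.

## 1. Introduction

Fix a power $q$ of a prime $p$, and let $W(\mathbb F_q)/p^k$ be the Galois ring of characteristic $p^k$ with residue field $\mathbb F_q$. A *cyclic code* of length $m$ over this ring is an ideal of $(W(\mathbb F_q)/p^k)[x]/(x^m-1)$. For every length, we give a closed formula for the number of such codes that holds for all $k$ beyond an explicit bound (Theorem 1.1). We also treat all lengths when $k\le 4$.

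### 1.1. Background and motivation

Cyclic codes over $\mathbb Z/p^k$ came to prominence with the $\mathbb Z/4$-linear description of the Kerdock and Preparata codes [HKCSS]. If $p\nmid m$, the ambient ring is a product of chain rings and the codes are easily listed [CS]. If $p\mid m$, the ideals need not be principal. Generating sets for them were described by Sălăgean [Sa] and Dougherty–Park [DP], but the generators satisfy nonlinear constraints.

The problem of finding a *mass formula*, that is, of counting the codes, has therefore been attacked one characteristic at a time. It was solved over $\mathbb Z/4$ by Dougherty–Ling [DL], in characteristic $p^2$ by Kiah–Leung–Ling [KLL], and in characteristic $p^3$ by Kim–Lee [KL]. Hermitian self-dual codes in characteristic $p^2$ were counted by Jitman–Ling–Sangwisut [JLS]. We know of no earlier formula with $k\ge4$ and $p^2\mid m$.

It suffices to treat lengths that are powers of $p$. Put
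$$N_{n,k}(q;t)=\sum_{\mathcal C}t^{\ell(\mathcal C)},$$
where $\mathcal C$ runs over the cyclic codes of length $p^n$ over $W(\mathbb F_q)/p^k$ and $q^{\ell(\mathcal C)}$ is the index of $\mathcal C$. For $p\nmid s$, the group ring $W(\mathbb F_q)[\mathbb Z/s]$ is a product of unramified extensions. Hence the enumerator in length $sp^n$ is
$$\prod_{r\mid s}N_{n,k}(q^{o_r};t^{o_r})^{\varphi(r)/o_r},\tag{1.1}$$
where $o_r$ is the order of $q$ modulo $r$.

### 1.2. Main Theorem

Set $a_0=1$ and $a_i=p^{i-1}(p-1)$ for $i\ge1$. For disjoint $J,K\subset\{0,\dots,n\}$, put
$$a_J=\sum_{i\in J}a_i,\qquad \langle J,K\rangle=\sum_{i\in J,\ j\in K}a_{\min(i,j)},\qquad \delta_J=\sum_{i,j\in J,\ i<j}a_i .$$
Let $\alpha=t$ and $\beta=(qt)^{-1}$, and define $\gamma_r$ by
$$\sum_{r\ge0}\gamma_ru^r=\frac{(1-u)(1-\alpha\beta u)}{(1-\alpha u)(1-\beta u)}.$$
Finally, put
$$P_J(t)=(qt)^{\delta_J}\sum_{(r_{ij})}\ \prod_{i<j}\gamma_{r_{ij}}.\tag{1.2}$$
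This is a finite sum, over the families of integers $r_{ij}\ge0$ indexed by the pairs $i<j$ in $J$ and satisfying
$$\sum_{j>i}r_{ij}\le a_i+\sum_{j<i}r_{ji}\qquad\text{for every }i\in J.$$
In particular $P_J=1$ if $|J|\le1$.

**Theorem 1.1** (= Theorem 5.1). *If $k\ge 2n-1$, then*
$$N_{n,k}(q;t)=\frac1{(1-t)^{n+1}}\sum_{J\sqcup K=\{0,\dots,n\}}(-t)^{|K|}\,q^{\langle J,K\rangle}\,t^{ka_K}\,P_J(t)\,P_K(t^{-1}).\tag{1.3}$$
*In this range the total number of codes is a polynomial in $k$, with leading term $q^{(p^n-1)/(p-1)}a_0\cdots a_n\,k^{n+1}$.*

Section 5.2 gives formulas for $k\le4$ and all $n$. Since $2n-1\le5$ for $n\le3$, these results and (1.1) count the cyclic codes over every Galois ring in every length not divisible by $p^4$. We do not obtain a formula for $5\le k\le 2n-2$. The first case left open is length $p^4$ in characteristic $p^5$.

**Theorem 1.2** (= Theorem 5.5). *If $k\ge2n-1$ or $k\le4$, the number of Hermitian self-dual cyclic codes of length $p^n$ over $W(\mathbb F_{q^2})/p^k$ is $N_{n,k}(q;-1)$.*

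**Example 1.3.** Let $q=p=n=2$. Then $P_J=1-t+2t^2$ for $|J|=2$, and
$$P_{\{0,1,2\}}=1-2t+3t^2+6t^4-8t^5+8t^6 .$$
For $k\ge3$, the number of cyclic codes of length $4$ over $\mathbb Z/2^k$ is therefore
$$16k^3-80k^2+172k-133,$$
and the number of Hermitian self-dual ones over $W(\mathbb F_4)/2^k$ is $11+8(-1)^k$. The values $95$ and $299$ of the cubic at $k=3,4$ agree with Theorem 5.2. At $k=2$ the cubic equals $19$, whereas there are $23$ codes. Thus the bound $2n-1$ cannot be lowered in general.

### 1.3. Reformulation as lattice counts

Let $R=W(\mathbb F_q)[x]/(x^{p^n}-1)$. A code is an $R$-lattice $\Lambda$ with $p^kR\subset\Lambda\subset R$. Counts of this kind are the orbital integrals on the linear side of the Jacquet–Rallis comparison [Yun]. The curve $\operatorname{Spec}R$ has $n+1$ branches. When $k$ is large, we show that on each branch at least one of the two inclusions is automatic. The count then breaks into products of zeta functions of orders (Theorem 4.1).

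This decomposition is a germ expansion. Such expansions were used by Xiao [Xi] to relate Jacquet–Rallis integrals to endoscopy. What we need is an explicit range in which the expansion is exact, together with a version involving only some of the branches.

The second step is to compute the zeta functions (Theorem 3.2). They include Solomon's zeta function of $\mathbb Z_p[\mathbb Z/p^n]$, found for $n=1,2,3$ by Solomon [So], Reiner [Re] and Wittmann [Wi], respectively. See [Ly] for a general effective method. We start from the fiber product description used by Reiner and Wittmann, and obtain a closed recursion by also recording the Jordan type of $\Lambda/p\Lambda$.

The operator in this recursion is that of Garsia–Haiman–Tesler [GHT], and sums of the shape (1.2) occur in the work of Gorsky–Neguț [GN]. For related lattice counts on plane curve singularities, see [KT, Ob].

### 1.4. Structure of the article

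Section 2 collects facts about lattices over monogenic orders and introduces the class of orders that we call towers. Their zeta functions are computed in §3. In §4 we prove the germ expansion for an arbitrary reduced local monogenic order. Section 5 combines the two results.

## 2. Orders and lattices

Throughout §§2–4, $\mathcal O$ is a complete discrete valuation ring with uniformizer $\varpi$, residue field $\mathbb F_q$ and fraction field $F$. We put $A=\mathcal O[[z]]$ and $S=A/\varpi=\mathbb F_q[[z]]$, and write $\ell$ for length. A polynomial is *distinguished* if it is monic and congruent to a power of $z$ modulo $\varpi$.

### 2.1. Monogenic orders

Let $(g_i)_{i\in B}$ be a finite family of distinct irreducible distinguished polynomials. For $J\subset B$, put
$$f_J=\prod_{i\in J}g_i,\qquad R_J=A/(f_J)=\mathcal O[z]/(f_J),\qquad E_J=R_J\otimes F=\prod_{i\in J}E_i .$$
We drop the subscript when $J=B$. We regard $E_J$ as the ideal of $E$ cut out by an idempotent $e_J$.

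A *lattice* in $E_J$ is a finitely generated $R_J$-submodule that spans $E_J$ over $F$. For two lattices we write
$$[M:M']=\ell(M/M\cap M')-\ell(M'/M\cap M'),\qquad (M:M')=\{x\in E_J: xM'\subset M\}.$$
For disjoint $J,K$ we put $\langle J,K\rangle=\ell(A/(f_J,f_K))$. This is the valuation of a resultant, so it is additive in each argument.

We use three standard facts.

- **(L1)** We have $R_{J\sqcup K}\cap E_J=f_KR_J$ and $e_KR_{J\sqcup K}=R_K$.
- **(L2)** The $R_J$-module $\operatorname{Hom}_{\mathcal O}(R_J,\mathcal O)$ is free of rank one. Hence $M\mapsto(R_J:M)$ is an inclusion-reversing involution on lattices, and $[(R_J:M'):(R_J:M)]=[M:M']$.
- **(L3)** Every lattice $\Lambda$ in $E_{J\sqcup K}$ satisfies $[\Lambda:(\Lambda\cap E_J)\oplus e_K\Lambda]=0$.

Suppose that $B=K\sqcup C\sqcup J$. To a lattice $\Lambda$ in $E$ we attach
$$\Lambda'=\Lambda\cap E_{K\sqcup C},\qquad \Lambda''=e_{C\sqcup J}\Lambda,\qquad M=e_C\Lambda'=\Lambda''\cap E_C.\tag{2.1}$$

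**Lemma 2.1.** *Every pair of lattices $\Lambda'\subset E_{K\sqcup C}$ and $\Lambda''\subset E_{C\sqcup J}$ with $e_C\Lambda'=\Lambda''\cap E_C$ arises from exactly $q^{\langle J,K\rangle}$ lattices $\Lambda$.*

*Proof.* Put $\Lambda_K=\Lambda'\cap E_K$ and $T=E_K/\Lambda_K$. Then $\Lambda'/\Lambda_K$ is the graph of an $\mathcal O[z]$-linear map $M\to T$. The lattices $\Lambda$ correspond to the extensions of this map to $\Lambda''$. Writing $M_J=\Lambda''/M$, it suffices to show that $\operatorname{Ext}^1_{\mathcal O[z]}(M_J,T)=0$ and that $\operatorname{Hom}_{\mathcal O[z]}(M_J,T)$ has length $\langle J,K\rangle$.

Let $Z$ be the $r\times r$ matrix of $z$ in an $\mathcal O$-basis of $M_J$. Then $z-Z$ gives a free resolution of $M_J$ of length one. So the two groups are the cokernel and the kernel of $z-{}^tZ$ on $T^r$. The determinant of this matrix is $f_J$, which is invertible in $E_K$. Hence the cokernel vanishes, and the kernel is isomorphic to $\Lambda_K^r/(z-{}^tZ)\Lambda_K^r$. The length of the latter is the valuation of $\mathrm{Nm}_{E_K/F}(f_J)$, which is $\langle J,K\rangle$. ∎

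### 2.2. Towers

**Definition 2.2.** Suppose that $B$ is totally ordered, and put $f_{<i}=\prod_{j<i}g_j$. The family $(g_i)$ is a *tower* if every $g_i$ is an Eisenstein polynomial, except that the first may be $z$, and
$$(g_i,f_{<i})=(\varpi,f_{<i})\qquad\text{as ideals of }A,\text{ for all }i.$$

A subfamily of a tower is a tower. Reduction modulo $\varpi$ shows that $\deg g_i\ge\deg f_{<i}$. For $j<i$ we have $(g_i,g_j)=(\varpi,g_j)$, so $\langle\{i\},\{j\}\rangle=\deg g_j$.

Consider one step of a tower. Thus $f'$ is the product of the earlier members and has degree $d$, while $g$ is Eisenstein of degree $a\ge d$ and $(g,f')=(\varpi,f')$. Put $R'=A/(f')$ and $R=A/(f'g)$. For an ideal $L\subset R'$ of finite index, let
$$\phi:L/\varpi L\longrightarrow R'/\varpi R'=S/z^d$$
be the natural map. Its source and target both have length $d$.

**Lemma 2.3.** *The ideals $\Lambda\subset R$ of finite index correspond bijectively to the triples $(L,b,w)$, where $L\subset R'$ is an ideal of finite index, $b\ge0$, and $w\in L/\varpi L$ satisfies $\phi(w)=z^b$. Under this bijection $\ell(R/\Lambda)=\ell(R'/L)+b$, and*
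$$\Lambda/\varpi\Lambda\simeq S/z^{a+\ell(Sw)}\oplus (L/\varpi L)/Sw .$$

*Proof.* The ring $A/(g)$ is a discrete valuation ring with uniformizer $z$, and $R$ is the fiber product of $R'$ and $A/(g)$ over $S/z^d$. Multiplication by $g$ identifies $R'$ with the kernel of $R\to A/(g)$.

Given $\Lambda$, write its intersection with this kernel as $gL$, and its image in $A/(g)$ as $(z^b)$. Choose $e\in\Lambda$ mapping to $z^b$. This element is unique modulo $gL$, and $\Lambda=gL+Ae$. Since $ge\in\Lambda$, the image $e'$ of $e$ in $R'$ lies in $L$. In $R'$ the element $g$ is $\varpi$ times a unit, so $e'$ has a well-defined class $w\in L/\varpi L$. The fiber product condition says that $\phi(w)=z^b$.

Conversely, a triple determines $e$ modulo $gL$, and the ideal $gL+Ae$ gives back the triple. The formula for $\ell(R/\Lambda)$ is clear.

As $A/(g)$ has no $\varpi$-torsion, there is an exact sequence
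$$0\to L/\varpi L\xrightarrow{\,g\,}\Lambda/\varpi\Lambda\to S/z^a\to0 .$$
Since $z^a\equiv g \pmod\varpi$, the class $\bar e$ satisfies $z^a\bar e=w$. Its annihilator is therefore generated by $z^{a+\ell(Sw)}$. Because $a\ge d$, this element kills all of $\Lambda/\varpi\Lambda$. Hence $S\bar e$ is a direct summand, and the quotient by it is $(L/\varpi L)/Sw$. ∎

## 3. Zeta functions of towers

In this section we compute, for a tower, the series
$$\zeta_J(t)=\sum_{\Lambda\subset R_J}t^{\ell(R_J/\Lambda)},$$
where $\Lambda$ runs over the ideals of finite index.

### 3.1. Flags of submodules

We use plethystic notation. An *alphabet* is an integral combination $\sum n_i\xi_i$ of monomials, on which the $r$-th power sum takes the value $\sum n_i\xi_i^r$. The symbols $q,t,u$ are treated as monomials. We write $\Omega[X]=\sum_{r\ge0}h_r[X]$ for the sum of the complete symmetric functions, and $[u^m]$ for the coefficient of $u^m$.

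For an $S$-module $W$ of finite length, let $H_W$ be the symmetric function defined by
$$H_W(x_1,\dots,x_r)=\sum_{W=W_0\supset W_1\supset\dots\supset W_r=0}\ \prod_ix_i^{\ell(W_{i-1}/W_i)} .$$
It is homogeneous of degree $\ell(W)$. By definition,
$$H_W[X+Y]=\sum_{U\subset W}H_{W/U}[X]\,H_U[Y],\qquad H_W[\xi]=\xi^{\ell(W)}\ \text{ for a monomial }\xi.\tag{3.1}$$

If $W$ has type $\mu$, then $H_W=q^{\sum(i-1)\mu_i}Q'_\mu[X;q^{-1}]$, where $(Q'_\mu)$ is the basis dual to the Hall–Littlewood basis under the Hall inner product [Mac, III.3]. Jing's formula [Ji] states that
$$Q'_{(m,\mu)}[X;\tau]=[u^m]\ \Omega[uX]\,Q'_\mu[X-(1-\tau)/u;\tau]\qquad(m\ge\mu_1).$$
Equivalently, if $z^mW=0$, then
$$H_{S/z^m\oplus W}[X]=[u^m]\ \Omega[uX]\,H_W[qX+(1-q)/u].\tag{3.2}$$

### 3.2. The recursion

Keep the notation of Lemma 2.3, and put
$$\mathcal F_R[X]=\sum_{\Lambda\subset R}t^{\ell(R/\Lambda)}H_{\Lambda/\varpi\Lambda}[X].$$
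Define $\mathcal F_{R'}$ in the same way. It is homogeneous of degree $d$, with coefficients in $\mathbb Z[[t]]$.

**Proposition 3.1.** *We have*
$$\mathcal F_R[X]=\frac{(qt)^d}{1-t}\,[u^a]\ \Omega[uX]\,\mathcal F_{R'}\big[X-(1-\alpha)(1-\beta)/u\big].$$

*Proof.* Put $\xi=u^{-1}$ and $Y=qX+(1-q)\xi$. For an ideal $L\subset R'$, put $W=L/\varpi L$ and $W^0=\ker\phi$. By Lemma 2.3 and (3.2),
$$\mathcal F_R[X]=[u^a]\ \Omega[uX]\sum_Lt^{\ell(R'/L)}G_L,\qquad G_L=\sum_{b\ge0}t^b\sum_{\phi(w)=z^b}\xi^{\ell(Sw)}H_{W/Sw}[Y].$$

We first compute $G_L$. Applying (3.1) to $Y=(Y-\xi)+\xi$ gives
$$\xi^{\ell(Sw)}H_{W/Sw}[Y]=\sum_{V\ni w}\xi^{\ell(V)}H_{W/V}[Y-\xi],$$
where $V$ runs over submodules of $W$. For fixed $V$, the equation $\phi(w)=z^b$ has $|V\cap W^0|$ solutions in $V$ if $b\ge d-\ell(\phi V)$, and none otherwise. Thus
$$\sum_bt^b\,\#\{w\in V:\phi(w)=z^b\}=\frac{t^{d-\ell(V)}}{1-t}(qt)^{\ell(V\cap W^0)}=\frac{t^{d-\ell(V)}}{1-t}\sum_{U\subset V\cap W^0}H_U[qt-1].$$
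The last equality is (3.1) for the alphabet $1+(qt-1)$. Summing over $V\supset U$ by (3.1), we find
$$G_L=\frac{t^d}{1-t}\sum_{U\subset W^0}H_{W/U}[X_1]\,H_U[X_2],\qquad X_1=Y-\xi+\xi/t,\quad X_2=q\xi-\xi/t .$$

We now sum over $L$. Since $W^0=(L\cap\varpi R')/\varpi L$, its submodules are the $U=\varpi M/\varpi L$, where $M\subset R'$ is an ideal with $\varpi M\subset L\subset M$. For such an $M$ we have $U\simeq M/L$ and $W/U=L/\varpi M$. Exchanging the order of summation gives
$$\begin{aligned}\sum_Lt^{\ell(R'/L)}\sum_{U\subset W^0}H_{W/U}[X_1]H_U[X_2]&=\sum_Mt^{\ell(R'/M)}\sum_{\varpi M\subset L\subset M}H_{M/L}[tX_2]\,H_{L/\varpi M}[X_1]\\&=\mathcal F_{R'}[X_1+tX_2].\end{aligned}$$
Finally,
$$X_1+tX_2=qX+(t^{-1}+qt-q-1)\xi=q\big(X-(1-\alpha)(1-\beta)\xi\big),$$
and homogeneity supplies the factor $q^d$. ∎

**Theorem 3.2.** *For a tower $(g_i)_{i\in J}$ with $\deg g_i=a_i$, we have $\zeta_J(t)=P_J(t)/(1-t)^{|J|}$, with $P_J$ given by (1.2).*

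*Proof.* The case $J=\emptyset$ is trivial. For a single polynomial of degree $a$, the order is a discrete valuation ring, and $\mathcal F=h_a/(1-t)=[u^a]\,\Omega[uX]/(1-t)$. Proposition 3.1 and induction give
$$\mathcal F_{R_J}[X]=\frac{(qt)^{\delta_J}}{(1-t)^{|J|}}\Big[\prod_iu_i^{a_i}\Big]\prod_i\Omega[u_iX]\prod_{i<j}\Omega\big[-(1-\alpha)(1-\beta)u_i/u_j\big].$$
Now set $X=1$. The left side becomes $\zeta_J$. The factors on the right become $\sum_ru_i^r$ and $\sum_r\gamma_r(u_i/u_j)^r$. Extracting the coefficient gives (1.2). ∎

## 4. The germ expansion

In this section $(g_i)_{i\in B}$ is any family as in §2.1, and $h\in R$ is a nonzerodivisor. We study the polynomial
$$N(f,h;t)=\sum_{hR\subset\Lambda\subset R}t^{[R:\Lambda]},$$
which counts the ideals of $A/(f,h)$ by colength.

### 4.1. Statement

Let $\mathcal O_i$ be the ring of integers of $E_i$, with valuation $v_i$, uniformizer $\pi_i$ and residue degree $d_i$. Let $\kappa_i$ be the least integer such that $\pi_i^{\kappa_i}\mathcal O_i\subset R$. We call $i$ *deep* if
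$$v_i(h)\ge2\kappa_i-1 .$$

Let $C,J\subset B$ be disjoint, and let $I$ be a lattice in $E_C$. Denote by $\mathcal L_J(I)$ the set of lattices $I'$ in $E_{C\sqcup J}$ with $I'\cap E_C=f_JI$, and put
$$U_J(I;t)=\sum_{I'\in\mathcal L_J(I),\ I'\subset R_{C\sqcup J}}t^{[R_J:e_JI']}\in\mathbb Z[[t]].$$
By (L1), the sum is empty unless $I\subset R_C$. If $C=\emptyset$, it equals $\zeta_J(t)$.

**Theorem 4.1.** *Let $B=C\sqcup D$, where every element of $D$ is deep. Put $h'=e_Ch/f_D\in E_C$ and $I^\perp=h'(R_C:I)$. The series $U_J(I;t)$ are rational functions, and*
$$N(f,h;t)=\sum_{J\sqcup K=D}q^{\langle J,K\rangle}\,t^{\langle K,C\rangle+\ell(R_K/h)}\sum_{h'R_C\subset I\subset R_C}t^{[R_C:I]}\,U_J(I;t)\,U_K(I^\perp;t^{-1}).$$
*In particular, if every index is deep, then*
$$N(f,h;t)=\sum_{J\sqcup K=B}q^{\langle J,K\rangle}\,t^{\ell(R_K/h)}\,\zeta_J(t)\,\zeta_K(t^{-1}).\tag{4.1}$$

As in Brion's formula for the lattice points of a polytope [Br], the proof is an inclusion–exclusion in which the translation-invariant terms are discarded.

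### 4.2. Two lemmas

For a lattice $\Lambda$, put $b_i(\Lambda)=\min v_i(e_i\Lambda)$. Multiplying an element that attains this minimum by $\pi_i^{\kappa_i}\mathcal O_i$, we see that
$$\prod_i\pi_i^{b_i(\Lambda)+\kappa_i}\mathcal O_i\subset\Lambda\subset\prod_i\pi_i^{b_i(\Lambda)}\mathcal O_i.\tag{4.2}$$
The same holds for lattices in any $E_J$. In particular, only finitely many lattices have given invariants $b_i$.

For $x,x'\in E$, let $\Phi(x,x')$ be the indicator function of the set of lattices $\Lambda\subset E$ with $x\in\Lambda$ and $x'\Lambda\subset R$.

**Lemma 4.2.** *In the situation of Theorem 4.1,*
$$\Phi(h,1)=\sum_{J\sqcup K\sqcup Z=D}(-1)^{|Z|}\,\Phi(he_{C\sqcup K},\,e_{C\sqcup J}).$$

*Proof.* Fix $\Lambda$ and a deep index $i$. If $b_i(\Lambda)\ge\kappa_i$, then $e_i\Lambda\subset R$, so subtracting $e_i$ from $x'$ does not change $\Phi(x,x')(\Lambda)$. If $b_i(\Lambda)<\kappa_i$, then $v_i(h)\ge b_i(\Lambda)+\kappa_i$. Hence $he_i\in\Lambda$ by (4.2), and subtracting $he_i$ from $x$ does not change $\Phi(x,x')(\Lambda)$. In either case,
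$$\Phi(x,x')=\Phi(x-he_i,x')+\Phi(x,x'-e_i)-\Phi(x-he_i,x'-e_i).$$
Apply this identity for each $i\in D$ in turn. ∎

Let $\rho_i\in E^\times$ have component $\pi_i$ at $i$ and $1$ elsewhere. For a function $\Psi$ on lattices, put $(\nabla_i\Psi)(\Lambda)=\Psi(\Lambda)-\Psi(\rho_i^{-1}\Lambda)$. Write
$$\nabla_J=\prod_{i\in J}\nabla_i,\qquad \Delta_J(t)=\prod_{i\in J}(1-t^{d_i}).$$
The set $\mathcal L_J(I)$ is stable under $\rho_i^{\pm1}$ for $i\in J$. Let $\chi$ be the indicator function of the condition $I'\subset R_{C\sqcup J}$ on this set.

**Lemma 4.3.** *The function $\nabla_J\chi$ has finite support, and*
$$\sum_{I'\in\mathcal L_J(I)}(\nabla_J\chi)(I')\,t^{[R_J:e_JI']}=\Delta_J(t)\,U_J(I;t).$$
*In particular, $U_J(I;t)$ is rational.*

*Proof.* Let $I'$ lie in the support. Then $b_i(I')\ge0$ for all $i$. For $i\in C$ we also have $b_i(I')\le b_i(f_JI)$.

Suppose that $i\in J$ and $b_i(I')>\kappa_i$. Then $e_iI'$ and $e_i\rho_i^{-1}I'$ both lie in $R_{C\sqcup J}$. So $\chi(I')$ and $\chi(\rho_i^{-1}I')$ both equal the indicator of $(1-e_i)I'\subset R_{C\sqcup J}$, and $(\nabla_i\chi)(I')=0$. The same applies to the translates of $I'$ by the other $\rho_j$. Hence $(\nabla_J\chi)(I')=0$, a contradiction.

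Thus all the $b_i$ are bounded on the support, which is finite by (4.2). The displayed identity holds because $\rho_i$ increases $[R_J:e_JI']$ by $d_i$. ∎

### 4.3. Proof of Theorem 4.1

If $i\in Z$, then $\rho_i$ fixes both $he_{C\sqcup K}$ and $e_{C\sqcup J}$. So $\nabla_i$ kills the corresponding term of Lemma 4.2, and
$$\nabla_D\Phi(h,1)=\sum_{J\sqcup K=D}\nabla_D\Phi(he_{C\sqcup K},e_{C\sqcup J}).\tag{4.3}$$
We sum both sides against $t^{[R:\Lambda]}$. The left side gives $\Delta_D(t)N(f,h;t)$.

Fix a decomposition $D=J\sqcup K$. With $\Lambda',\Lambda'',M$ as in (2.1), put
$$I=f_D^{-1}M,\qquad I''=f_K^{-1}\Lambda'',\qquad I'=h\,(R_{C\sqcup K}:\Lambda').$$
Then $I''\in\mathcal L_J(I)$. By (L1),
$$I'\cap E_C=hf_K(R_C:M)=f_KI^\perp,$$
so $I'\in\mathcal L_K(I^\perp)$. By (L2) and Lemma 2.1, each triple $(I,I'',I')$ of this kind comes from exactly $q^{\langle J,K\rangle}$ lattices $\Lambda$.

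The condition $he_{C\sqcup K}\in\Lambda$ says that $I'\subset R_{C\sqcup K}$, by (L2). The condition $e_{C\sqcup J}\Lambda\subset R$ says that $I''\subset R_{C\sqcup J}$, by (L1). For $i\in J$, replacing $\Lambda$ by $\rho_i^{-1}\Lambda$ replaces $I''$ by $\rho_i^{-1}I''$ and fixes $I$ and $I'$. For $i\in K$, it replaces $I'$ by $\rho_iI'$ and fixes $I$ and $I''$. Writing $\rho_K=\prod_{i\in K}\rho_i$, we obtain
$$\nabla_D\Phi(he_{C\sqcup K},e_{C\sqcup J})(\Lambda)=(\nabla_J\chi)(I'')\cdot(-1)^{|K|}(\nabla_K\chi)(\rho_KI').\tag{4.4}$$
This vanishes unless $I$ and $I^\perp$ both lie in $R_C$, that is, unless $h'R_C\subset I\subset R_C$. By Lemma 4.3, it has finite support.

It remains to compute the exponent. By (L1) and (L3), the lattice $R$ has the same covolume as $R_K\oplus f_DR_C\oplus f_KR_J$. Likewise $\Lambda$ has the same covolume as $(\Lambda\cap E_K)\oplus M\oplus e_J\Lambda$. Hence
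$$[R:\Lambda]=[R_K:\Lambda\cap E_K]+[R_C:I]+[R_J:e_JI''].$$
By (L2) we have $[R_{C\sqcup K}:I']=[\Lambda':hR_{C\sqcup K}]$. Splitting both sides with (L3) gives
$$[R_C:I^\perp]+[R_K:e_KI']=[M:hR_C]+[\Lambda\cap E_K:hf_CR_K].$$
The first terms on the two sides are equal, again by (L2). Therefore
$$[R:\Lambda]=\langle K,C\rangle+\ell(R_K/h)-[R_K:e_KI']+[R_C:I]+[R_J:e_JI''].$$

Now sum (4.4) against $t^{[R:\Lambda]}$, with $I$ fixed. By Lemma 4.3, the sum over $I''$ contributes $\Delta_J(t)U_J(I;t)$. The sum over $I'$ contributes
$$\prod_{i\in K}(-t^{d_i})\cdot\Delta_K(t^{-1})\,U_K(I^\perp;t^{-1})=\Delta_K(t)\,U_K(I^\perp;t^{-1}).$$
Substituting in (4.3) and dividing by $\Delta_D(t)$ proves the theorem. ∎

## 5. Proof of the Main Theorems

We now take $\mathcal O=W(\mathbb F_q)$ and $\varpi=p$. Call a tower $(g_0,\dots,g_n)$ *cyclotomic* if $g_0=z$ and $\deg g_i=a_i$, with $a_i$ as in §1.2. For such a tower, the two definitions of $\langle J,K\rangle$ agree.

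The basic example takes $g_i$ to be the $p^i$-th cyclotomic polynomial evaluated at $x=1+z$. For $i\ge1$, this polynomial is Eisenstein in $z$ and is congruent to $p$ modulo $x^{p^{i-1}}-1$. In this example $N(f,p^k;t)=N_{n,k}(q;t)$. We prove the formulas for every cyclotomic tower, because a second example is needed in §5.3.

Since $A/(g_i)=\mathcal O_i$, fact (L1) gives
$$\kappa_i=\deg f_{<i}+(n-i)a_i,\qquad v_i(p^k)=ka_i.\tag{5.1}$$
Here $\deg f_{<0}=0$, and $\deg f_{<i}=p^{i-1}\le a_i$ for $i\ge1$.

### 5.1. The stable range

**Theorem 5.1.** *For a cyclotomic tower and $k\ge2n-1$, the polynomial $N(f,p^k;t)$ equals the right side of (1.3). Its value at $t=1$ is a polynomial in $k$, with leading term $q^{(p^n-1)/(p-1)}a_0\cdots a_nk^{n+1}$.*

*Proof.* By (5.1),
$$2\kappa_0-1=2n-1,\qquad 2\kappa_1-1=(2n-2)a_1+1,\qquad 2\kappa_i\le(2n-2)a_i\quad(i\ge2).$$
Hence every index is deep. Substitute Theorem 3.2 into (4.1), and use $\ell(R_K/p^k)=ka_K$ and $(1-t^{-1})^{-1}=-t/(1-t)$. This gives (1.3).

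For the second assertion, put $t=e^{-y}$. The value at $t=1$ is the coefficient of $y^{n+1}$ in the sum in (1.3), which is a polynomial in $k$ of degree at most $n+1$. At $t=1$ we have $\gamma_r=0$ for $r\ge1$, so $P_J(1)=q^{\delta_J}$. Moreover,
$$\delta_J+\delta_K+\langle J,K\rangle=\frac{p^n-1}{p-1}.$$
The term of degree $n+1$ in $k$ is therefore the coefficient of $y^{n+1}$ in $q^{(p^n-1)/(p-1)}\prod_i(1-e^{-ka_iy})$. ∎

### 5.2. Characteristic at most $p^4$

By Theorem 5.1 we may assume that $n\ge2$. For $k=1$ the ring $A/(f,p)$ is $S/z^{p^n}$, so $N(f,p;t)=1+t+\dots+t^{p^n}$.

Let $C=\{0,\dots,m\}$ with $m<n$. For an ideal $I\subset R_C$ of finite index, put
$$c_0(I)=\ell\big(R_C/(I+pR_C)\big),\qquad c_1(I)=\ell\big(R_C/((I:p)+pR_C)\big),$$
where $(I:p)=\{x\in R_C:px\in I\}$. The kernel and cokernel of $\phi:I/pI\to R_C/p$ both have length $c_0(I)$. Lemma 2.3 thus gives
$$U_{\{i\}}(I;t)=\frac{(qt)^{c_0(I)}}{1-t}\qquad(i>m).\tag{5.2}$$

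For $k=2$, the index $n$ is deep. Apply Theorem 4.1 with $D=\{n\}$. Then $h'$ is $p$ times a unit. The ideals that occur are $I=(p,z^j)$ for $0\le j\le p^{n-1}$, and $I^\perp=(p,z^{p^{n-1}-j})$. We obtain
$$N(f,p^2;t)=\sum_{j=0}^{p^{n-1}}q^j\,\frac{t^{2j}-t^{2p^n-2j+1}}{1-t},$$
which recovers the count of [DL, KLL].

Now let $k\in\{3,4\}$. Put $m=n+2-k$, $d=p^m$ and $D=\{m+1,\dots,n\}$. For a pair $c=(c_0,c_1)$ with $d\ge c_0\ge c_1\ge0$, set
$$\epsilon(c)=\min(c_1,d-c_0),\qquad c^\perp=(d-c_1,d-c_0).$$
Define $u_\emptyset=1$ and $u_{\{i\}}(c;t)=(qt)^{c_0}/(1-t)$. With $a=a_{n-1}$, define also
$$u_{\{n-1,n\}}(c;t)=\frac{q^{c_0}}{1-t}\left[\sum_{b=c_0}^{a+c_1-1}(qt^2)^b+\frac{(qt^2)^a(qt)^{c_1}}{1-t}\Big(t^{c_0}+(1-q^{-1})\sum_{j=c_1}^{c_0-1}t^j\Big)\right].$$

**Theorem 5.2.** *For a cyclotomic tower with $n\ge2$, and $k\in\{3,4\}$,*
$$N(f,p^k;t)=\sum_{J\sqcup K=D}q^{\langle J,K\rangle}t^{d|K|+ka_K}\sum_{c:\ \epsilon(c)\le d/p}q^{\epsilon(c)}\,t^{c_0+c_1}\,u_J(c;t)\,u_K(c^\perp;t^{-1}).$$

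We first compute the series $U_J$.

**Lemma 5.3.** *For $J\subset D$ and an ideal $I\subset R_C$ with invariants $c=(c_0,c_1)$, we have $U_J(I;t)=u_J(c;t)$.*

*Proof.* By (5.2), only $J=\{n-1,n\}$ needs attention. Put $g=g_{n-1}$. Applying (5.2) to the last step of the tower gives
$$U_J(I;t)=\frac1{1-t}\sum_{I'}t^b(qt)^{c_0(I')}.$$
Here $I'=gI+Ae$ runs over the ideals attached by Lemma 2.3 to the triples $(I,b,w)$. There are $q^{c_0}$ of them for each $b\ge c_0$, and none for $b<c_0$. We identify all ideals with their preimages in $A$. Modulo $p$, the ideal $gI$ becomes $z^{a+c_0}S$.

If $b<a$, then $c_0(I')=b$, because $e\equiv z^b\pmod g$.

Suppose that $b=a+r$ with $r\ge0$. Since $f_C$ has valuation $d\le a$ in $A/(g)$, there is a unit $\upsilon\in A$ with $z^b\equiv\upsilon z^{b-d}f_C\pmod g$. The possible generators are then
$$e=\upsilon z^{b-d}f_C+g\eta,\qquad \eta\in(I:p)/I.$$
Modulo $p$ we have $e\equiv z^a(\bar\upsilon z^r+\bar\eta)$, and $\bar\eta$ is equidistributed in $z^{c_1}S/z^{c_0}S$. Thus $c_0(I')-a$ is the minimum of $c_0$ and the valuation of $\bar\upsilon z^r+\bar\eta$.

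For $r<c_1$, this minimum is $r$. For $r\ge c_1$, it equals $j\in[c_1,c_0)$ with probability $(1-q^{-1})q^{c_1-j}$, and it equals $c_0$ with probability $q^{c_1-c_0}$. Summing over $b$ gives the stated formula. ∎

*Proof of Theorem 5.2.* By (5.1), $\kappa_n\le a_n$ and $\kappa_{n-1}\le2a_{n-1}$. So the elements of $D$ are deep. In $R_C$ the element $f_D$ is $p^{k-2}$ times a unit, so $h'$ is $p^2$ times a unit. Also $\langle K,C\rangle=d|K|$.

If $I\supset p^2R_C$ has invariants $c$, then
$$R_C/I\simeq(\mathcal O/p^2)^{c_1}\oplus(\mathcal O/p)^{c_0-c_1}$$
as an $\mathcal O$-module. Hence $[R_C:I]=c_0+c_1$. By (L2), $R_C/I^\perp$ is dual to $I/p^2R_C$. As $R_C$ is free of rank $d$ over $\mathcal O$, it follows that $I^\perp$ has invariants $c^\perp$. By Theorem 4.1 and Lemma 5.3, it remains to count the ideals with given invariants.

The ideals of $A$ that contain $p^2$ and have invariants $c$ are
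$$(z^{c_0}+p\sigma,\ pz^{c_1},\ p^2),$$
one for each $\sigma\in S/z^{c_1}$. Write $f_C=z^d+p\psi$. Such an ideal contains $f_C$ exactly when
$$z^{d-c_0}\sigma\equiv\bar\psi\pmod{z^{c_1}}.$$
This congruence has $q^{\epsilon(c)}$ solutions if $z^{\epsilon(c)}$ divides $\bar\psi$, and none otherwise.

Since $g_0=z$ and the other factors are Eisenstein, $\bar\psi=\sum_{i=1}^m\upsilon_iz^{d-a_i}$ with units $\upsilon_i\in S$. For $m\ge1$ this has valuation $d-a_m=d/p$. For $m=0$ we always have $\epsilon(c)=0$. In both cases the condition for solvability is $\epsilon(c)\le d/p$. ∎

### 5.3. Hermitian self-dual codes

Let $\mathcal O'=W(\mathbb F_{q^2})$, and denote its nontrivial automorphism over $\mathcal O$ by a bar. We use the Lie algebra version of the Jacquet–Rallis fundamental lemma. It is due to Yun and Gordon for large $p$ [Yun], and to Beuzart-Plessis for $p$-adic fields in general [BP]. In the lattice formulation of [Yun], it reads as follows.

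**Theorem 5.4** ([Yun, BP]). *Let $f\in\mathcal O[z]$ be monic, let $h\in\mathcal O[z]$ be coprime to $f$ over $F$, and put $\mathcal B=\mathcal O[z]/(f,h)$. Then*
$$\#\{\text{ideals }I\subset\mathcal B\otimes\mathcal O':\ I=\operatorname{Ann}(\bar I)\}=\sum_{\text{ideals }I\subset\mathcal B}(-1)^{\ell(\mathcal B/I)}.$$

Let us recall the dictionary. Put $R=\mathcal O[z]/(f)$ and $E=R\otimes F$, and choose a generator $\lambda$ of $\operatorname{Hom}_{\mathcal O}(R,\mathcal O)$. The triple $(z,1,\lambda(h\,\cdot))$ in $\operatorname{End}_F(E)\times E\times E^*$ is regular semisimple. Its normalized orbital integral is $\sum(-1)^{[\Lambda:R]}$, summed over the $R$-lattices with $R\subset\Lambda\subset h^{-1}R$. Setting $I=(R:\Lambda)$ gives the right side above.

The matching orbital integral counts the $z$-stable lattices $\Lambda\ni1$ in $E\otimes\mathcal O'$ that are self-dual for the form $\lambda(hx\bar y)$. Setting $I=h\Lambda$ gives the left side.

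**Theorem 5.5.** *If $k\ge2n-1$ or $k\le4$, the number of Hermitian self-dual cyclic codes of length $p^n$ over $\mathcal O'/p^k$ is $N_{n,k}(q;-1)$.*

*Proof.* Let $*$ be the involution of $\mathcal O'[[x-1]]$ that conjugates coefficients and sends $x$ to $x^{-1}$. The Hermitian dual of a cyclic code $\mathcal C$ is $\operatorname{Ann}(\mathcal C^*)$.

Choose $\theta\in\mathcal O'$ with $\theta-\bar\theta$ a unit, and put
$$z=\frac{x-1}{\theta x-\bar\theta}.$$
Then $z^*=z$, and $z$ is a unit multiple of $x-1$. Hence $\mathcal O'[[x-1]]=\mathcal O'[[z]]$, and $*$ acts by conjugating the coefficients of power series in $z$.

The ideal generated by the $p^i$-th cyclotomic polynomial in $x$ is stable under $*$. By uniqueness in the Weierstrass preparation theorem, its distinguished generator $g_i$ lies in $\mathcal O[z]$. We have $g_0=z$ and $\deg g_i=a_i$. For $i\ge1$, the equalities $(g_i,z)=(p,z)$ and $(g_i,f_{<i})=(p,f_{<i})$ hold in $\mathcal O'[[z]]$, and they descend to $\mathcal O[[z]]$ by faithful flatness. Thus $(g_i)$ is a cyclotomic tower.

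With $f=\prod g_i$, the ambient ring of the codes is $\mathcal O[z]/(f,p^k)\otimes\mathcal O'$, and $*$ is the bar involution. By Theorem 5.4, the number of self-dual codes is $N(f,p^k;-1)$. In the stated range, §§5.1–5.2 show that $N(f,p^k;t)$ is the same for all cyclotomic towers. It therefore equals $N_{n,k}(q;t)$. ∎
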